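\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}_{\lambda}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Discrete fractional integrals with bivariate phases]
{Discrete fractional integral operators with bivariate phase polynomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $l^p$ boundedness of discrete fractional integral operators whose phase is an integral polynomial in two variables. We show that the sharp range found by Temur and Sert for quadratic forms holds for all binary forms without a rational linear factor, whatever their degree. For $1<p<\infty$ we classify the polynomials that admit a nontrivial estimate. For $p\geq 2$ we find the exact range of boundedness for every binary form, and for every polynomial whose indecomposable part does not have degree $2$ or $3$ in the second variable.
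\end{abstract}

\maketitle

\section{Introduction}

Given a polynomial $P\in\Z[m,n]$ and a number $\lambda>0$, the discrete fractional integral with phase $P$ acts on functions $f:\Z\to\C$ by
\begin{equation}\label{op}
\I f(n)=\sum_{m\in\Z_*}\frac{f(P(m,n))}{|m|^{\lambda}},\qquad \Z_*=\Z\setminus\{0\}.
\end{equation}
We ask for which $\lambda$ it is bounded on $l^p(\Z)$. Since the weights are summable for $\lambda>1$, the estimates of interest are those with $\lambda\leq 1$. There are none for $p=\infty$, so $p$ will be finite.

The subject began with the translation invariant phases $n-h(m)$, which give Fourier multipliers. Following Arkhipov and Oskolkov \cite{ao} and Bourgain \cite{bo}, the $l^p\to l^q$ estimates for $n-m^2$ were found by Stein and Wainger \cite{sw1,sw2}, Oberlin \cite{ob}, and Ionescu and Wainger \cite{iw}. Higher powers were studied by Pierce \cite{pi}. Temur and Sert \cite{ts} opened the study of phases to which Fourier analysis does not apply. They proved that for a binary quadratic form of nonsquare discriminant, $\I$ is bounded on $l^p(\Z)$ when $\lambda>1-p^{-1}$, and they showed by examples that this is sharp. They also posed the problem for forms of higher degree and for arbitrary polynomials. Temur \cite{te} then treated quadratic polynomials of nonzero discriminant. In particular he obtained the range $\lambda>\max\{p^{-1},1-p^{-1}\}$ for forms $am^2+bmn+cn^2$ of positive square discriminant with $ac\neq0$. He left the case $c=0$ open, and announced results for zero discriminant, including the phase $m+n^2$. As far as we know, this line of work has not gone beyond degree two.

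In this work the degree is unrestricted. We call $P$ \emph{admissible} if $P(m_0,\cdot)$ is nonconstant for every $m_0\in\Z_*$, and $P(\cdot,n_0)$ is nonconstant for every $n_0\in\Z$. The other phases are settled at once in section 2. A form $F$ is admissible exactly when $F(1,0)\neq0$ and $F$ depends on $n$. Our first theorem concerns forms.

\begin{theorem}\label{t1}
Let $1\leq p<\infty$, and let the phase be an admissible integral binary form $F$ of any degree.
\begin{enumerate}
\item[(i)] If $F$ has no linear factor over $\Q$, then $\I$ is bounded on $l^p(\Z)$ if and only if $\lambda>1-p^{-1}$.
\item[(ii)] If $F$ is a constant multiple of a power of a linear form, then $\I$ is bounded on $l^p(\Z)$ if and only if $\lambda>1$.
\item[(iii)] For all other $F$, the operator is bounded on $l^p(\Z)$ if $\lambda>\max\{p^{-1},1-p^{-1}\}$. This condition is necessary when $p\geq2$. It is necessary for every $p$ when $F$ has a rational linear factor that is not proportional to $m$.
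\end{enumerate}
\end{theorem}

In degree two, part (i) gives the range of \cite{ts}, although our constants depend on the form and not just on its discriminant. Part (iii) settles the case $c=0$ left open in \cite{te}.

For a general phase we write $P=g(Q)$, where $g$ is a polynomial in one variable of the largest possible degree. The polynomial $Q$ is unique up to the changes $Q\mapsto aQ+b$, and it can be chosen with integer coefficients. We call it the \emph{core} of $P$.

\begin{theorem}\label{t2}
Let $1<p<\infty$. Let $P\in\Z[m,n]$ be admissible, and let $d$ be the degree in $n$ of its core $Q$. Below $a,b$ denote integers and $h$ an integral polynomial.
\begin{enumerate}
\item[(i)] If $Q$ can be taken to be $an+h(m)$ or $(an+b)h(m)$, then $\I$ is bounded on $l^p(\Z)$ if and only if $\lambda>1$.
\item[(ii)] If $Q=am+h(n)$ and $d\geq2$, then $\I$ is bounded on $l^p(\Z)$ if and only if $\lambda\geq1-p^{-1}+(dp)^{-1}$.
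\item[(iii)] In all other cases with $d\neq2,3$, the operator is bounded on $l^p(\Z)$ if
\[\lambda>\max\{p^{-1},1-p^{-1}\}.\]
This condition is necessary when $p\geq2$. It is necessary for every $p$ when $P$ is constant on a curve $n=r(m)$, $r\in\Q[m]$, that contains a point of $\Z^2$.
\item[(iv)] In all other cases with $d=2,3$, the operator is bounded on $l^p(\Z)$ if
\[\lambda>1-2(1-d^{-1/2})\min\{p^{-1},1-p^{-1}\}.\]
\end{enumerate}
\end{theorem}

Thus an admissible phase has a nontrivial estimate if and only if it is not of the additive or multiplicative type in (i). This recalls the dichotomy of Elekes and R\'onyai \cite{er}, although we do not use their theorem.

Two questions remain open. First, we expect the range in (iii) to hold for $d=2,3$ as well, and we have not proved this. The loss comes only from Lemma \ref{cover}, whose exponents are also the best known in a closely related problem on thin sets \cite{bc}. Second, for $p<2$ we do not claim that part (iii) of either theorem is sharp beyond the cases stated. Among forms this leaves only $m^jF_1$, with $j\geq1$ and $F_1$ free of rational linear factors. Small $p$ is tied to uniform bounds for integer points on curves. Indeed, boundedness on $l^1(\Z)$ for all $\lambda>0$ is equivalent to each curve $P=k$ having $O(M^\e)$ integer points with $0<|m|\leq M$, uniformly in $k$. To our knowledge this is open even for $n^2-m^3-m$.

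Theorem \ref{t1} is proved largely within the framework of \cite{ts}, which bounds the representations of each integer separately. For Theorem \ref{t2} such bounds are not available, and we count instead the solutions of $Q(m,n)=Q(m',n')$ with $|m|,|m'|\leq M$. When $n$ is at most a power of $M$ we fix it and apply Salberger's determinant method \cite{sa} to the resulting surface. When $n$ is larger we show that for fixed $m,m'$ the solutions lie on two conics, and we estimate a Hilbert--Schmidt norm.

Section 2 contains the notation, the necessary conditions, and the reduction to counting problems. Section 3 studies the phase over the real and complex numbers, and section 4 supplies the arithmetic estimates. Theorems \ref{t1} and \ref{t2} are proved in sections 5 and 6.

\section{Preliminaries}

Throughout, $M\geq2$ is an integer, and $\e>0$ is arbitrarily small and may change from line to line. Unless stated otherwise, the constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on the phase and on $p,\lambda,\e$. We write $\|T\|_p$ for the norm of an operator $T$ on $l^p(\Z)$. The height of a reduced fraction $a/b$ is $\max\{|a|,|b|\}$. The divisor bound $\tau(k)\ll k^{\e}$ is used freely. As in \cite{ts}, we put
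\[A_k:=\{(m,n)\in\Z_*\times\Z:P(m,n)=k\}.\]
Since all our operators are positive, we may assume $f\geq0$.

We first dispose of the inadmissible phases. If $P(m_0,\cdot)\equiv k$ for some $m_0\in\Z_*$, the point mass at $k$ is sent to a function bounded below by $|m_0|^{-\lambda}$, so $\I$ is never bounded. If there is no such $m_0$, each map $n\mapsto P(m,n)$ is at most $\deg P$ to one, and the triangle inequality gives boundedness for $\lambda>1$. If moreover $P(\cdot,n_0)\equiv k$, the point mass at $k$ shows that $\lambda>1$ is necessary. From now on the phase is admissible.

The necessary conditions in our theorems mostly come from two test functions, which we adapt from \cite{ts}.

\begin{lemma}\label{nec}
If $\I$ is bounded on $l^p(\Z)$, then $\lambda>1-p^{-1}$. If in addition $P$ is constant on a curve $n=r(m)$, $r\in\Q[m]$, that contains a point of $\Z^2$, then $\lambda>p^{-1}$.
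\end{lemma}

\begin{proof}
The first claim is empty for $p=1$, so let $p>1$. The map $m\mapsto P(m,0)$ is injective for $m\geq m_0\geq2$. Put $f(P(m,0))=m^{-1/p}/\log m$ for these $m$, and $f=0$ elsewhere. Then $f\in l^p(\Z)$, while $\I f(0)=\infty$ if $\lambda\leq1-p^{-1}$.

For the second claim, $r(m)$ is an integer for all $m$ in an arithmetic progression $S$. If $f$ is the point mass at the value of $P$ on the curve, then $\|\I f\|_p^p\geq\sum_{m\in S\setminus\{0\}}|m|^{-\lambda p}$. This diverges for $\lambda\leq p^{-1}$.
\end{proof}

We need the following standard facts about cores; see \cite{bdn} and \cite[Chapter 3]{sc}. The maximal decomposition $P=g(Q)$ over $\C$ is unique up to affine changes of $Q$, and can be chosen with $Q\in\Z[m,n]$ and $g\in\Q[t]$. Moreover $Q-k$ is irreducible over $\C$ for all but finitely many $k\in\C$.

Clearly $Q$ is admissible along with $P$, and the two phases have the same range of boundedness. Indeed, extending $f$ by zero to $\Q$ and indicating the phase by a subscript, we have
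\[\mathcal{I}_{\lambda,P}f=\mathcal{I}_{\lambda,Q}(f\circ g),\qquad \mathcal{I}_{\lambda,Q}f\leq\mathcal{I}_{\lambda,P}f_1,\qquad f_1(j):=\sum_{g(k)=j}f(k),\]
and both $f\circ g$ and $f_1$ have norm $O(\|f\|_p)$.

For a set $\Omega$ of lattice points in the strip $0<|m|\leq M$, define
\[T_\Omega f(n):=\sum_{m:\,(m,n)\in\Omega}f(P(m,n)).\]
We write $T_M$ when $\Omega$ is the whole strip. If $\|T_M\|_p\ll M^{\sigma+\e}$, a dyadic decomposition shows that $\I$ is bounded on $l^p(\Z)$ for $\lambda>\sigma$. H\"older's inequality gives
\begin{equation}\label{holder}
\|T_\Omega\|_p\leq(2M)^{1-1/p}\sup_k\,\#(A_k\cap\Omega)^{1/p}.
\end{equation}
Hence the points with one given value of $m$, or one given value of $n$, contribute $O(M^{1-1/p})$, and we may discard finitely many values of either variable.

The operator $T_\Omega T_\Omega^*$ has the symmetric nonnegative matrix
\[K(n,n')=\#\{(m,m'):(m,n),(m',n')\in\Omega,\ P(m,n)=P(m',n')\},\]
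and $\|T_\Omega\|_2^2=\|K\|_2$. For any such matrix we have the Schur and Hilbert--Schmidt bounds
\begin{equation}\label{schur}
\|K\|_2\leq\sup_n\sum_{n'}K(n,n'),\qquad \|K\|_2^2\leq\sum_{n,n'}K(n,n')^2.
\end{equation}
By admissibility, each pair $(m,m')$ contributes $O(1)$ to a given row sum of $K$.

Finally $\|T_M\|_1$ and $\|T_M\|_\infty$ are $O(M)$. By interpolation, an estimate $\|T_M\|_2\ll M^{\kappa+\e}$ therefore implies that $\I$ is bounded on $l^p(\Z)$ for
\begin{equation}\label{range}
\lambda>1-2(1-\kappa)\min\{p^{-1},1-p^{-1}\}.
\end{equation}
For $\kappa=1/2$ this reads $\lambda>\max\{p^{-1},1-p^{-1}\}$.

\section{Analysis and geometry of phase polynomials}

In this section the phase has degree $d\geq2$ in $n$. We write it as
\[u(m)n^d+u_1(m)n^{d-1}+\cdots,\qquad\text{and put}\qquad w:=\frac{u_1}{du}.\]
We first consider solutions for which $n$ is very large compared with $m$. When $u$ is constant there are few of them. This extends the idea of Lemmas 1 and 2 of \cite{ts}.

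\begin{lemma}\label{const}
Suppose that $u$ is constant and that $P$ is not a polynomial in $t:=dun+u_1(m)$. Then there is a constant $C$ such that each $A_k$ has $O(1)$ points with $|m|\leq M$ and $|n|>M^C$.
\end{lemma}

\begin{proof}
We have
\[d^du^{d-1}P=t^d+\sum_{i=2}^db_i(m)t^{d-i},\]
where the polynomials $b_i$ are not all constant. Choose $C_0$ so that $|u_1(m)|$ and all $|b_i(m)|$ are at most $M^{C_0}$ for $|m|\leq M$. For large $C$ the points in question have $|t|\geq M^{C-1}$. If two of them gave integers $t,t'$ with $|t|>|t'|$, we would have
\[|t|^{d-1}\leq|t^d-t'^d|\leq2dM^{C_0}|t|^{d-2},\]
which is false for large $C$. So $t$ takes at most two values. For each sufficiently large $|t|$, the polynomial $\sum b_i(m)t^{d-i}$ is nonconstant in $m$. This leaves $O(1)$ values of $m$.
\end{proof}

For nonconstant $u$ we compare two values of $m$ at a time. The next proof combines a determinant argument in the manner of \cite{bp} with the sparsity of the solutions of Pell equations, which also drives the indefinite case in \cite{ts}.

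\begin{lemma}\label{large}
There is a constant $C$ such that for $X\geq M^C$ the integer solutions of
\begin{equation}\label{far}
P(m,n)=P(m',n'),\quad |m|,|m'|\leq M,\quad u(m)u(m')\neq0,\quad X<|n|,|n'|\leq2X
\end{equation}
have the following properties.
\begin{enumerate}
\item[(a)] The pair $(n,n')$ determines the ratio $u(m)/u(m')$.
\item[(b)] Fix $m,m'$, and suppose that the curve $P(m,n)=P(m',n')$ in the complex $(n,n')$-plane contains no line. Then there are $O(M^\e)$ solutions $(n,n')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof the exponents in $M^{O(1)}$ depend only on $P$, and $C$ is chosen large compared with all of them. Put $x=n+w(m)$ and $y=n'+w(m')$, so that $|x|\asymp|y|\asymp X$. Then $P(m,n)=u(m)(x^d+ax^{d-2}+\cdots)$, with coefficients of size at most $M^{O(1)}$ that depend only on $m$. Hence $P(m,n)=u(m)\xi^d$, and likewise $P(m',n')=u(m')\eta^d$, with real numbers
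\[\xi=x+\frac{a}{dx}+O(M^{O(1)}X^{-2}),\qquad \eta=y+\frac{a'}{dy}+O(M^{O(1)}X^{-2}).\]
The number $\alpha=\eta/\xi$ satisfies $|\alpha|\asymp1$, and it is one of at most two real roots of $\alpha^d=u(m)/u(m')$. With $z=y-\alpha x$ and $\gamma=(\alpha a-a'/\alpha)/d$ we get
\begin{equation}\label{z}
z=O(M^{O(1)}/X),\qquad xz-\gamma=O(M^{O(1)}/X).
\end{equation}
In particular $u(m)/u(m')=(n'/n)^d+O(M^{O(1)}/X)$. Distinct ratios differ by at least $M^{-O(1)}$, so (a) follows.

For (b), fix $\alpha$ as well. Take six solutions, and form the integer determinant with columns $1,n,n',n^2,nn',n'^2$. Column operations turn these into $1,x,z,x^2,xz-\gamma,z^2$. By \eqref{z} the determinant is $O(M^{O(1)}/X)$, and so it vanishes. Hence all these solutions are zeros of one primitive polynomial $q\in\Z[n,n']$ of degree at most two.

If $q$ is coprime to $P(m,n)-P(m',n')$, B\'ezout's theorem leaves at most $2d$ solutions. Otherwise, as the curve contains no line, $q$ is an absolutely irreducible quadratic factor of this difference. Its coefficients are then at most $M^{O(1)}$, by Gelfond's inequality for the height of a factor. Its quadratic part divides $u(m)n^d-u(m')n'^d$, so it has a discriminant $\Delta\neq0$ and it contains $n'^2$. Completing squares in $q=0$ gives
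\[(\Delta n+\sigma)^2-\Delta W^2=N,\qquad W:=\partial q/\partial n',\]
with integers $\sigma,N$ of size at most $M^{O(1)}$. Irreducibility of $q$ gives $N\neq0$.

Now $U:=|\Delta n+\sigma|\asymp|\Delta|X$ exceeds $|N|$. This is impossible if $\Delta$ is negative or a square. Otherwise $\zeta=U+|W|\sqrt\Delta\asymp\Delta X$ generates one of the at most $\tau(|N|)^2$ ideals of $\Q(\sqrt\Delta)$ that divide $N$. The fundamental unit of a real quadratic field exceeds $3/2$, so each ideal has $O(1)$ generators of this size. Since $\zeta$ determines $(n,n')$ up to four choices, (b) follows.
\end{proof}

In the rest of this section the phase is a core $Q$. We separate two cases, according to whether the critical values of $Q(x,\cdot)$ move with $x$.

\begin{lemma}\label{dich}
One of the following holds.
\begin{enumerate}
\item[(A)] $Q=c+u(m)(n+w(m))^d$ for a constant $c$, and $u$ is not an $\ell$-th power in $\C[m]$ for any prime $\ell\mid d$.
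\item[(B)] The curve $\partial_yQ(x,y)=0$ has an irreducible component $Z$ on which neither $x$ nor $Q$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (B) fails. Take a disc in the $x$-plane on which $u\neq0$, and on which the distinct roots $y_i(x)$ of $\partial_yQ$ are analytic with constant multiplicities $\mu_i$. Then $\sum\mu_i=d-1$, and each $v_i=Q(x,y_i(x))$ is constant. Let $a(x)$ be an analytic $d$-th root of $u(x)$. In the variable $z=a(x)(y+w(x))$ we have
\[Q=R(x,z)=z^d+\sum_{j\leq d-2}c_j(x)z^j.\]
If $z_i(x)$ corresponds to $y_i(x)$, then $(z-z_i(x))^{\mu_i+1}$ divides $R-v_i$, and so $(z-z_i(x))^{\mu_i}$ divides $\partial_xR$. As $\partial_xR$ has degree at most $d-2$ in $z$, it vanishes. Thus the $c_j$ are constants.

The expansion of $Q$ in powers of $y+w$ has coefficients in $\C(x)$, so $a^j\in\C(x)$ whenever $z^j$ occurs in $R$. Let $\nu$ be the greatest common divisor of these $j$. Then $z^\nu\in\C(x,y)$, and $Q$ is a monic polynomial of degree $d/\nu$ in $z^\nu$. Being integral over $\C[x,y]$, the function $z^\nu$ is a polynomial. Since $Q$ is a core, we get $\nu=d$, which is the formula in (A). If $u=u_0^\ell$ with $\ell\mid d$, then $u_0(y+w)^{d/\ell}$ would be a polynomial for the same reason, and $Q$ would not be a core.
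\end{proof}

Let $G\in\C[x_1,x_2,y]$ be irreducible, and monic of degree $d$ in $y$. We say that a complex line $\Lambda$ in the $(x_1,x_2)$-plane \emph{lifts} if there is a polynomial function $r$ on $\Lambda$ with $G(x_1,x_2,r)=0$ on $\Lambda$. Comparing degrees shows that $\deg r\leq\deg G$. We call $G$ \emph{cylindrical} if infinitely many parallel lines lift. This is the analogue for covers of a notion used by Vermeulen \cite{ve}; see also the genuine polynomials of \cite{bpw}.

\begin{lemma}\label{cyl}
Suppose that $Q$ is not of the form $am+h(n)$. In case \textup{(A)} put
\[G=y^d-u(x_1)u(x_2)^{d-1}.\]
In case \textup{(B)} let $n$ be an integer for which $Q_n:=Q(\cdot,n)$ has the full degree $e:=\deg_mQ$, and put
\[G=u(x_2)^{d-1}\big[Q(x_2,y/u(x_2))-Q_n(x_1)\big].\]
Then $G\in\Z[x_1,x_2,y]$ is monic of degree $d$ in $y$, irreducible over $\C$, and not cylindrical.
\end{lemma}

\begin{proof}
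In case (A), $u(x_1)u(x_2)^{d-1}$ is not an $\ell$-th power for any prime $\ell\mid d$, so $G$ is irreducible. In case (B), $Q(x_2,y)-Q_n(x_1)$ is irreducible for all but finitely many fixed values of $x_1$, and it has no nonconstant factor that depends on $x_1$ alone. It is therefore irreducible, and by Gauss's lemma so is $G$.

We next record a consequence of being cylindrical. Choose affine coordinates $(s,t)$ such that infinitely many lines $s=\text{const}$ lift. The pairs $(s,r)$ with $G(s,t,r(t))\equiv0$ form an algebraic set, which must contain a curve on which $s$ is nonconstant. So $G$ has a root in $L[t]$ for some finite Galois extension $L$ of $\C(s)$. As $G$ is irreducible over $\C(s,t)$, all its roots are conjugate and lie in $L[t]$. Hence
\begin{equation}\label{analytic}
\begin{gathered}
\text{outside finitely many parallel lines, the $d$ roots of $G$}\\
\text{are locally analytic functions of $(x_1,x_2)$.}
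\end{gathered}
\end{equation}

In case (A), $u$ has a zero $\theta$ whose order $\mu$ is not divisible by $d$. Then $u(x_1)u(x_2)^{d-1}$ vanishes to order $\mu$ along $x_1=\theta$ and to order $\mu(d-1)$ along $x_2=\theta$. It has no analytic $d$-th root near any point of these two nonparallel lines, so \eqref{analytic} fails.

Consider case (B) with $e\geq2$, and assume \eqref{analytic}. Take a small analytic arc $(x_2,y_0(x_2))$ in $Z$ on which $u(x_2)\neq0$, and on which the nonconstant function $v(x_2)=Q(x_2,y_0(x_2))$ avoids the critical values of $Q_n$. The equation $Q_n(x_1)=v(x_2)$ then has $e$ distinct analytic solutions $x_1=\phi_j(x_2)$. Near a point $(\phi_j(x_2),x_2)$, the equation $Q(x_2,y)=Q_n(x_1)$ has no analytic solution $y$ taking the value $y_0(x_2)$ there. Indeed, differentiation in $x_1$ would give $Q_n'(x_1)=0$. So the graphs of the $\phi_j$ lie in parallel lines, that is, $\phi_j(x)=\alpha x+\beta_j$. Here $\alpha\neq0$ because $v$ is nonconstant. But then $Q_n(\alpha x+\beta_1)=Q_n(\alpha x+\beta_2)$ with $\beta_1\neq\beta_2$, and a nonconstant polynomial cannot be periodic.

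Finally let $e=1$. Then $Q=h_1(n)m+h_0(n)$ with $h_1$ nonconstant, and $z=Q_n(x_1)$ is an affine coordinate. If a line on which $u(x_2)\not\equiv0$ lifts, then $h_1(y)x_2+h_0(y)=z$ has a solution $y$ that is a rational function on the line. On a line $x_2=c$ with $u(c)\neq0$ this is impossible, as the left side has degree $d\geq2$ in $y$. On the line $z=\alpha x_2+\beta$ the equation becomes
\[(h_1(y)-\alpha)x_2+h_0(y)-\beta=0.\]
For fixed $\alpha$ and all but finitely many $\beta$, the polynomials $h_1-\alpha$ and $h_0-\beta$ are coprime. The left side is then irreducible of degree $d\geq2$ in $y$, and has no root in $\C(x_2)$. So only finitely many lines lift in each direction.
\end{proof}

\section{Arithmetic of phase polynomials}

We begin with two elementary estimates. The first is a weak form of the classical bounds for Thue equations.

\begin{lemma}\label{thue}
Let $F$ be an integral binary form with $F(0,1)\neq0$ that has two nonproportional linear factors over $\C$. For $k\neq0$ and $R\geq2$, the equation $F(m,n)=k$ has $O(R^\e)$ integer solutions with $|m|,|n|\leq R$.
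\end{lemma}

\begin{proof}
Let $c=F(0,1)$ and $D=\deg F$. Then $c^{D-1}F=\prod_i\xi_i$, where $\xi_i=cn-\theta_im$ and the $\theta_i$ are integers of a fixed number field. We may assume $|k|\ll R^D$. Each $\xi_i$ divides $c^{D-1}k$, so it generates one of $O(R^\e)$ ideals. Its conjugates are $O(R)$ and their product is a nonzero integer, so they are also at least $R^{-O(1)}$ in absolute value. By Dirichlet's unit theorem, an ideal has $O(R^\e)$ generators with these bounds. Finally, two of the $\xi_i$ determine $(m,n)$.
\end{proof}

\begin{lemma}\label{cong}
Fix a nonconstant $u\in\Z[x]$ and integers $c_0\neq0$ and $D\geq1$. For each integer $m'$ let $h_{m'}\in\Z[x]$ have degree at most $D$, and be a nonzero polynomial modulo every prime that does not divide $c_0$. Then
\[\#\{(m,m'):|m|,|m'|\leq M,\ u(m')\neq0,\ u(m')\mid h_{m'}(m)\}\ll M^{1+\e},\]
with a constant depending only on $u,c_0,D,\e$.
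\end{lemma}

\begin{proof}
Let $\rho(t)$ be the product of the primes that divide $t$ but not $c_0$. Given $m'$, the integer $m$ lies in at most $D$ classes modulo each prime factor of $\rho(u(m'))$, and so in $O(M^\e)$ classes modulo $\rho(u(m'))$. The count is therefore
\[\ll M^\e\sum_{m'}\Big(1+\frac{M}{\rho(u(m'))}\Big).\]
The polynomial $u$ takes each value $O(1)$ times, and $|u(m')|\leq Y:=M^{O(1)}$. It remains to note that
\[\sum_{t=1}^Y\frac1{\rho(t)}\leq|c_0|Y^\e\prod_{\ell\text{ prime}}\Big(1+\frac1{\ell(\ell^\e-1)}\Big)\ll Y^\e.\qedhere\]
\end{proof}

We now quote three results of the determinant method. Consider an irreducible complex plane curve of degree $\delta\geq2$. By Bombieri and Pila \cite{bp}, it has $O_{\delta,\e}(R^{1/\delta+\e})$ integer points in $[-R,R]^2$. By Heath-Brown \cite[Theorem 3]{hb}, it has $O_{\delta,\e}(R^{2/\delta+\e})$ rational points of projective height at most $R$. For curves not defined over $\Q$, both bounds follow from B\'ezout's theorem.

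The third result is Salberger's covering theorem \cite{sa}, in the form given by Browning \cite[Lemma 1]{br}; see also \cite[section 2]{cd}. Let $G\in\Z[x_1,x_2,x_3]$ be irreducible over $\C$ and of degree at most $D$, and let $B_1,B_2,B_3\geq2$. Let $T$ be the largest value at $(B_1,B_2,B_3)$ of a monomial that occurs in $G$, and put
\[V=\exp\big((\log B_1\log B_2\log B_3/\log T)^{1/2}\big).\]
Then all but $O_{D,\e}(T^\e V^2)$ of the integer zeros of $G$ with $|x_i|\leq B_i$ lie on $O_{D,\e}(T^\e V)$ irreducible curves of degree $O_{D,\e}(1)$ in the surface $G=0$.

In the next two lemmas the implied constants depend only on $C,D,\e$. The first is a variant of the bounds for curves in lopsided boxes \cite{bhb}. We include a proof, since we also need it for rational points.

\begin{lemma}\label{curve}
Let $Y\subset\C^s$ be an irreducible curve with $s,\deg Y\leq D$. Suppose that the coordinate $z_1$ has degree at least two as a function on $Y$. Let $1\leq H\leq M^C$. Among the points of $Y$ for which $z_1$ has height at most $H$ and the other coordinates have height at most $M^C$, there are $O(H^{1/2}M^\e)$ integer points and $O(HM^\e)$ rational points.
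\end{lemma}

\begin{proof}
Fix a large integer $N$. The degree of $\C(Y)$ over $\C(z_1^N)$ lies between $2N$ and $ND$. This extension has a primitive element $z=\sum c_iz_i$ with integers $|c_i|\leq(ND)^2$, because we only need to avoid $(ND)^2$ proper linear conditions. The map $(z_1^N,z)$ is at most $ND$ to one on $Y$. It sends $Y$ into an irreducible plane curve of degree between $2N$ and $ND$, and it sends our points to points of height $O_{N,D}(R)$, where $R=H^NM^{CD}$. The two bounds for plane curves give $O_{N,D,\eta}(R^{1/(2N)+\eta})$ and $O_{N,D,\eta}(R^{1/N+\eta})$ points respectively. Take first $N$ large and then $\eta$ small.
\end{proof}

The next lemma is our main arithmetic estimate. Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite[Theorem 1.3]{bc} obtain the same exponents when the top weighted homogeneous part of $G$ is absolutely irreducible, which need not hold for our surfaces. We follow the scheme of \cite{sa,ve,bc}, covering the points by curves and treating lines separately. The main task is to count the lifted lines under our hypothesis.

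\begin{lemma}\label{cover}
Let $G\in\Z[x_1,x_2,y]$ be irreducible over $\C$, monic of degree $d\geq2$ in $y$, and not cylindrical. Suppose that $\deg G\leq D$ and that its coefficients are at most $M^C$ in absolute value. Then $G$ has $O(M^{2\kappa+\e})$ integer zeros with $|x_1|,|x_2|\leq M$, where
\[\kappa:=\max\{1/2,d^{-1/2}\}.\]
\end{lemma}

\begin{proof}
As $G$ is monic, the zeros in question have $|y|\leq B_3:=M^{C'}$ for some $C'=O(1)$. Apply the covering theorem with $B_1=B_2=M$. Since $T\geq B_3^d$, we have $V\leq M^{1/\sqrt d}$. So all but $O(M^{2/\sqrt d+\e})$ of the zeros lie on $O(M^{1/\sqrt d+\e})$ irreducible curves $Y$ of bounded degree.

Each $Y$ maps at most $d$ to one to a curve in the $(x_1,x_2)$-plane. If this curve is not a line, $Y$ contains $O(M^{1/2+\e})$ of our zeros by \cite{bp}. If it is a line and $Y$ covers it with degree at least two, Lemma \ref{curve} gives the same bound. These curves contribute $O(M^{1/2+1/\sqrt d+\e})$ in total, which is acceptable. So do the curves that contain at most $D+1$ of our zeros.

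Every remaining $Y$ is the graph of a rational function on a line. This function is a polynomial, because $G$ is monic. We show that these lifted lines contribute $O(M^{1+\e})$. Only finitely many lie over lines $x_1=\text{const}$. They are the points of a finite algebraic set defined by equations of bounded degree, so by B\'ezout's theorem their number is $O(1)$, and they contribute $O(M)$. The others have the form $x_2=\alpha x_1+\beta$, $y=r(x_1)$, and give points of the algebraic set
\[\Sigma:=\{(\alpha,\beta,r)\in\C^{D+3}:\deg r\leq D,\ G(t,\alpha t+\beta,r(t))\equiv0\}.\]
We call these points of $\Sigma$ relevant. By interpolation through $D+1$ of our zeros, a relevant point has rational coordinates of height $M^{O(1)}$. If its slope $\alpha$ has height $H$, then $H\leq2M$ and the line carries $O(M/H)$ of our zeros. By dyadic summation it is enough to prove that for $1\leq H\leq2M$,
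\begin{equation}\label{slopes}
\#\{\text{relevant points whose slope has height at most }H\}\ll HM^\e.
\end{equation}

Since $G$ is not cylindrical, $\alpha$ has finite fibres on $\Sigma$. So $\Sigma$ consists of $O(1)$ points and $O(1)$ irreducible curves of bounded degree, and $\alpha$ is nonconstant on each curve. Let $\Sigma_0$ be one of these curves. If $\alpha$ has degree at least two on $\Sigma_0$, then Lemma \ref{curve} gives \eqref{slopes} for $\Sigma_0$.

Otherwise $\beta$ and the coefficients of $r$ are rational functions of $\alpha$ on $\Sigma_0$. Write $\beta=\phi(\alpha)/\psi(\alpha)$ in lowest terms, and let $\delta=\max\{\deg\phi,\deg\psi\}=O(1)$. We cannot have $\beta=\beta_0+\beta_1\alpha$, for then $\alpha=(x_2-\beta_0)/(x_1+\beta_1)$, and $r(x_1)$ would be a root of $G$ in $\C(x_1,x_2)$. Hence
\[E:=\max\{\deg\psi,\deg\phi-1\}\geq1.\]
Each slope occurs $O(1)$ times on $\Sigma_0$, so we may assume that $\Sigma_0$ has relevant points with $2\delta+1$ distinct slopes. The linear equations $\phi(\alpha)=\beta\psi(\alpha)$ at these points determine $(\phi,\psi)$ up to a scalar. By Cramer's rule we may then take $\phi,\psi$ to have integer coefficients of size $M^{O(1)}$.

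The binary forms
\[\Phi(a,b)=b^{E+1}\phi(a/b),\qquad\Psi(a,b)=b^E\psi(a/b)\]
are coprime, so their resultant is a nonzero integer of size $M^{O(1)}$. Let $\alpha=a/b$, in lowest terms, be the slope of a relevant point of $\Sigma_0$. Its line contains an integer point $(x_1,x_2)$, so
\[\Phi(a,b)/\Psi(a,b)=b\beta=bx_2-ax_1\in\Z.\]
As $\gcd(a,b)=1$, it follows that $\Psi(a,b)$ divides the resultant. This leaves $O(M^\e)$ values for $\Psi(a,b)$. Since $E\geq1$, each value is taken by $O(H)$ pairs with $|a|,|b|\leq H$. This proves \eqref{slopes}.
\end{proof}

\section{The case of binary forms}

We now prove Theorem \ref{t1}. If $m$ does not divide $F$, each nonzero integer has few representations, and we separate the value zero as in \cite{te}. If $m$ divides $F$, we estimate $T_MT_M^*$ instead.

\begin{proof}[Proof of Theorem \ref{t1}]
The core in case (ii) is a linear form, so this case follows from Theorem \ref{t2}(i), whose proof below is also valid for $p=1$. We therefore assume that $F$ has two nonproportional linear factors over $\C$.

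Suppose first that $F(0,1)\neq0$. The polynomial $t$ of Lemma \ref{const} is a linear form, so $F$ is not a polynomial in $t$. By that lemma, and by Lemma \ref{thue} with $R=M^C$,
\[\#\{(m,n)\in A_k:|m|\leq M\}\ll M^\e\qquad\text{uniformly in }k\neq0.\]
By \eqref{holder}, the part of the strip where $F\neq0$ contributes $O(M^{1-1/p+\e})$ to $\|T_M\|_p$. In case (i) the set $A_0$ is empty, so $\I$ is bounded for $\lambda>1-p^{-1}$. In case (iii) the set $A_0$ has $O(M)$ points in the strip, and $O(1)$ points for each $n$. It contributes $O(M^{1/p})$, which gives the stated range.

Suppose now that $F(0,1)=0$, so that we are in case (iii). If $F(m,n)=F(m',n')$, then $m'$ divides $F(m,n)$. For every $n$, the polynomial $F(\cdot,n)$ has leading coefficient $F(1,0)\neq0$. We apply Lemma \ref{cong} with $u(x)=x$, $h_{m'}=F(\cdot,n)$ and $c_0=F(1,0)$. It shows that the row sums of $K$ are $O(M^{1+\e})$, uniformly in $n$. By \eqref{schur} we get $\|T_M\|_2\ll M^{1/2+\e}$, and \eqref{range} gives the stated range.

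The necessity statements follow from Lemma \ref{nec}. Here we use that a rational linear factor not proportional to $m$ makes $F$ vanish on a line $n=cm$ with $c\in\Q$.
\end{proof}

\section{The case of arbitrary polynomials}

In this section we prove Theorem \ref{t2}. The main step is an $l^2$ estimate, which gives parts (iii) and (iv). We then treat the special phases of parts (i) and (ii) directly.

\begin{proof}[Proof of Theorem \ref{t2}]
By section 2 we may take the phase to be $Q$. Suppose first that $Q$ is not as in (i) or (ii). We claim that
\begin{equation}\label{main}
\|T_M\|_2\ll M^{\kappa+\e},
\end{equation}
where $\kappa=d^{-1/2}$ for $d=2,3$, and $\kappa=1/2$ otherwise. Together with \eqref{range} and Lemma \ref{nec}, this proves (iii) and (iv). We discard the finitely many $m$ with $u(m)=0$, and the finitely many $n$ with $\deg Q(\cdot,n)<\deg_mQ$.

Let $d=1$, and write $Q=u(m)n+v(m)$. Since (i) is excluded, $u$ is nonconstant and $v\notin\Q u+\Q$. So $1,u,v$ are linearly independent. If $a_i$ and $b_i$ are the coefficients of $m^i$ in $u$ and $v$, there are therefore $i,j\geq1$ with $c_0:=a_ib_j-a_jb_i\neq0$. Fix $n$. The equation $Q(m,n)=Q(m',n')$ implies
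\[u(m')\mid h_{m'}(m):=u(m)n+v(m)-v(m').\]
A prime that divides all coefficients of $h_{m'}$ divides $a_in+b_i$ and $a_jn+b_j$, and hence divides $c_0$. By Lemma \ref{cong} the row sums of $K$ are $O(M^{1+\e})$, and \eqref{main} follows from \eqref{schur}.

Let $d\geq2$, and suppose that we are in case (A) of Lemma \ref{dich}. Fix $n$. There are $O(1)$ values of $m$ with $Q(m,n)=c$, and they contribute $O(M)$ to the row sum. For any other $m$, the equation $Q(m,n)=Q(m',n')$ makes $u(m)/u(m')$ the $d$-th power of a rational number. Then $u(m)u(m')^{d-1}$ is the $d$-th power of an integer. By Lemmas \ref{cyl} and \ref{cover}, this happens for $O(M^{2\kappa+\e})$ pairs $(m,m')$, and again \eqref{main} follows.

We turn to case (B). Take a constant $C$ that is large in terms of $Q$, and split the strip into the parts $|n|\leq M^C$ and $|n|>M^C$. For fixed $|n|\leq M^C$, the polynomial $G$ of Lemma \ref{cyl} has bounded degree and coefficients of size $M^{O(1)}$. The solutions of $Q(m,n)=Q(m',n')$ give distinct integer zeros $(m,m',u(m')n')$ of $G$. By Lemma \ref{cover} the row sums are $O(M^{2\kappa+\e})$, so this part satisfies \eqref{main}.

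We show that the part $|n|>M^C$ has norm $O(M^{1/2+\e})$. If $u$ is constant, this follows from Lemma \ref{const} and \eqref{holder}. The lemma applies because a core with $d\geq2$ is not a polynomial in $t$.

Let $u$ be nonconstant. Split further into the sets $\Omega_X$ on which $X<|n|\leq2X$, where $X=2^jM^C$ and $j\geq0$. On $\Omega_X$ we have $X^d\ll|Q|\ll M^{O(1)}X^d$, so each integer is a value of $Q$ on $O(\log M)$ of these sets. The functions $T_{\Omega_X}f$ have disjoint supports. It is therefore enough to prove $\|K\|_2\ll M^{1+\e}$ for the matrix $K$ of a single $\Omega_X$, uniformly in $X$. Write $K=K_1+K_2$, where $K_1$ counts the pairs $(m,m')$ for which the curve $Q(m,n)=Q(m',n')$ contains a complex line.

Such a line is not parallel to an axis. So $Q(m,\cdot)$ and $Q(m',\cdot)$ differ by an affine change of variable, and they have the same critical values. For all but finitely many $m'$ there is a point $(m',y)\in Z$, and then $Q(m',y)$ is one of the at most $d-1$ critical values of $Q(m,\cdot)$. Since $Q$ takes each value $O(1)$ times on $Z$, each $m$ allows only $O(1)$ values of $m'$. Thus $K_1$ involves $O(M)$ pairs, and $\|K_1\|_2\ll M$ by the first bound in \eqref{schur}.

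For $K_2$ we use the second bound. By Lemma \ref{large}(a), two pairs $(m_1,m_1')$ and $(m_2,m_2')$ that are counted by the same entry $K_2(n,n')$ satisfy
\[u(m_1)u(m_2')=u(m_1')u(m_2)\neq0.\]
Since $u$ is nonconstant, the divisor bound shows that this equation has $O(M^{2+\e})$ solutions. By Lemma \ref{large}(b), each solution occurs for $O(M^\e)$ pairs $(n,n')$. Hence $\sum K_2(n,n')^2\ll M^{2+\e}$, and $\|K_2\|_2\ll M^{1+\e}$. This completes the proof of \eqref{main}.

We now prove (ii). Put $\lambda_0=1-p^{-1}+(dp)^{-1}$. It suffices to prove boundedness for $\lambda=\lambda_0$. The matrix entry of $\I$ at $(n,k)$ is then $O((1+|k-h(n)|)^{-\lambda_0})$. For $i,j\geq0$, consider the block
\[2^i\leq(1+|n|)^d<2^{i+1},\qquad2^j\leq1+|k|<2^{j+1},\]
which has $O(2^{i/d})$ rows and $O(2^j)$ columns. If $|i-j|$ exceeds a suitable constant, then $|k-h(n)|\gg2^{\max\{i,j\}}$ on the block. Its norm is then
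\[\ll2^{-\lambda_0\max\{i,j\}}2^{i/(dp)}2^{j(1-1/p)}\leq2^{-\delta|i-j|},\qquad\delta:=\min\{(dp)^{-1},1-p^{-1}\}.\]
If $|i-j|=O(1)$, take a power of two $L\ll2^i$, and consider the entries with $L\leq1+|k-h(n)|<2L$. Each row has $O(L)$ of them. Each column has $O(1+2^{-i(1-1/d)}L)$ of them, since $|h'|\gg2^{i(1-1/d)}$ on the block for large $i$. By H\"older's inequality these entries give an operator of norm
\[\ll L^{-\lambda_0+1-1/p}\big(1+2^{-i(1-1/d)}L\big)^{1/p}\ll L^{-1/(dp)}+(2^{-i}L)^{(1-1/d)/p}.\]
The sum over $L$ is $O(1)$. So every block has norm $O(2^{-\delta|i-j|})$, and Young's inequality gives boundedness.

For the converse, let $f$ be the indicator of $[-C_1R^d,C_1R^d]$, where $C_1$ is a large constant. Then $\I f(n)\gg R^{d(1-\lambda)}$ for $|n|\leq R$. Letting $R\to\infty$, we see that boundedness forces $d(1-\lambda)+p^{-1}\leq dp^{-1}$, that is, $\lambda\geq\lambda_0$.

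It remains to prove that the operators in (i) are unbounded for $\lambda\leq1$. We do this with almost invariant sets, that is, F\o lner sets. Let $Q=an+h(m)$, and fix $M$. Let $f$ be the indicator of $[-2|a|R,2|a|R]$, with $R$ large in terms of $M$. Then $\I f(n)\geq\sum_{m=1}^Mm^{-\lambda}$ for $|n|\leq R$. So $\|\I\|_p\gg\log M$ for every $M$.

Let $Q=(an+b)h(m)$. By admissibility, $a$, $b$ and $h(1)$ are nonzero. Let $S$ be the set of $1\leq m\leq M$ with $m\equiv1\pmod{ah(1)}$. For $m\in S$ we have $h(m)=h(1)t_m$ with an integer $t_m\equiv1\pmod a$. The sets
\[E_R:=\Big\{\prod_{m\in S}t_m^{j_m}:0\leq j_m\leq R\Big\}\]
grow at most polynomially in $R$, so $\#E_{R+1}\leq2\#E_R$ for some $R$. Let $f$ be the indicator of $bh(1)E_{R+1}$. For $t\in E_R$, the integer $n=b(t-1)/a$ satisfies $Q(m,n)=bh(1)tt_m$ for all $m\in S$. Hence $\I f\geq\sum_{m\in S}m^{-\lambda}$ at $\#E_R$ distinct points. Again $\|\I\|_p\geq2^{-1/p}\sum_{m\in S}m^{-\lambda}$ tends to infinity with $M$.
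\end{proof}

The proofs also give off-diagonal estimates. In Theorem \ref{t1}(i),(iii) and Theorem \ref{t2}(iii) we found $\|T_M\|_2\ll M^{1/2+\e}$, and admissibility shows that $T_M:l^1\to l^\infty$ has norm $O(1)$. Interpolating these with the trivial bounds on $l^1$ and $l^\infty$, we see that $\I$ maps $l^p(\Z)$ to $l^q(\Z)$ whenever $p\leq q$ and $\lambda>\max\{q^{-1},1-p^{-1}\}$. The first test function of Lemma \ref{nec} shows that this is the exact range when $1<p\leq q$ and $p^{-1}+q^{-1}\leq1$.

\begin{thebibliography}{99}

\bibitem{ao} G. I. Arkhipov and K. I. Oskolkov, \emph{On a special trigonometric series and its applications}, Mat. Sb. 134 (1987), 147--157.

\bibitem{bdn} A. Bodin, P. D\`ebes and S. Najib, \emph{Indecomposable polynomials and their spectrum}, Acta Arith. 139 (2009), 79--100.

\bibitem{bp} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

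\bibitem{bpw} D. Bonolis, L. B. Pierce and K. Woo, \emph{Counting integral points in thin sets of type II: singularities, sieves, and stratification}, arXiv:2505.11226.

\bibitem{bo} J. Bourgain, \emph{On the maximal ergodic theorem for certain subsets of the integers}, Israel J. Math. 61 (1988), 39--72.

\bibitem{br} T. D. Browning, \emph{Power-free values of polynomials}, Arch. Math. 96 (2011), 139--150.

\bibitem{bhb} T. D. Browning and D. R. Heath-Brown, \emph{Plane curves in boxes and equal sums of two powers}, Math. Z. 251 (2005), 233--247.

\bibitem{bc} T. Buggenhout, R. Cluckers, P. Salberger, T. Santens and F. Vermeulen, \emph{Serre's question on thin sets in projective space}, arXiv:2506.13471.

\bibitem{cd} S. Chow and R. Dietmann, \emph{Towards van der Waerden's conjecture}, arXiv:2106.14593.

\bibitem{er} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A 89 (2000), 1--20.

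\bibitem{hb} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem{iw} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. 19 (2006), 357--383.

\bibitem{ob} D. M. Oberlin, \emph{Two discrete fractional integrals}, Math. Res. Lett. 8 (2001), 1--6.

\bibitem{pi} L. B. Pierce, \emph{On discrete fractional integral operators and mean values of Weyl sums}, Bull. Lond. Math. Soc. 43 (2011), 597--612.

\bibitem{sa} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. 126 (2023), 1092--1133.

\bibitem{sc} A. Schinzel, \emph{Polynomials with special regard to reducibility}, Cambridge University Press, 2000.

\bibitem{sw1} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis II: fractional integration}, J. Anal. Math. 80 (2000), 335--355.

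\bibitem{sw2} E. M. Stein and S. Wainger, \emph{Two discrete fractional integral operators revisited}, J. Anal. Math. 87 (2002), 451--479.

\bibitem{te} F. Temur, \emph{Discrete fractional integrals, lattice points on short arcs, and diophantine approximation}, Turkish J. Math. 46 (2022), 2867--2889.

\bibitem{ts} F. Temur and E. Sert, \emph{Discrete fractional integral operators with binary quadratic forms as phase polynomials}, J. Funct. Anal. 277 (2019); arXiv:1801.07010.

\bibitem{ve} F. Vermeulen, \emph{Dimension growth for affine varieties}, arXiv:2311.05433.

\end{thebibliography}

\end{document}
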